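# A short proof of the 1/N expansion for one-cut β-ensembles with complex potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guionnet, Kozlowski and Little proved an all-order expansion of $\log Z_N$ for β-ensembles with a one-cut regular complex polynomial potential. The central step of their proof is a lower bound on the oscillatory integral $Z_N$. We prove the same theorem without first proving such a bound. We leave the loop equations unnormalised, so that they give a linear differential equation in an interpolation parameter. Solving it yields the expansion and the non-vanishing of $Z_N$ together.

## 1. Introduction

### 1.1 The theorem

Fix a positive even integer $\beta=2\theta$, a complex polynomial $V(z)=z^\kappa/\kappa+O(z^{\kappa-1})$ with $\kappa\ge2$, and two distinct $\kappa$-th roots of unity $\omega_-,\omega_+$. Each $\kappa$-th root of unity $\omega$ has a sector $|\arg(z/\omega)|<\pi/(2\kappa)$. Let $S_\pm$ be the sectors of $\omega_\pm$.

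A connected finite union of $C^1$ Jordan arcs is *admissible* if it contains points of every large modulus in a strictly narrower subsector of each of $S_-$ and $S_+$, and meets the other sectors in bounded sets. We study

$$Z_N=\int_{\Gamma^N}\prod_{i<j}(z_i-z_j)^\beta\prod_{i=1}^Ne^{-N\beta V(z_i)}\,dz_i ,$$

where $\Gamma$ is a simple admissible contour, oriented from $S_-$ to $S_+$, on which the integral converges. Since $Z_N$ is a polynomial in the moments $\int_\Gamma z^ke^{-N\beta V}dz$, Cauchy's theorem shows that it is the same for all such $\Gamma$.

Put

$$E(\nu)=-\iint\log|z-w|\,d\nu(z)\,d\nu(w),\qquad I(\nu)=E(\nu)+2\int\operatorname{Re}V\,d\nu .$$

The *equilibrium measure* of a contour minimises $I$ among probability measures on it. A *max–min contour* is an admissible contour for which this minimum is largest.

Kuijlaars and Silva [KS, Theorem 2.3 and the discussion after it, applied to $2V$] proved that max–min contours exist and all have the same equilibrium measure $\mu$. Moreover, with

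$$r(z)=V'(z)-\int\frac{d\mu(w)}{z-w},$$

the function $R=r^2$ is a polynomial, the support $\Sigma$ of $\mu$ is a finite union of analytic arcs that are critical trajectories of $-R\,dz^2$, and $d\mu=r_+(z)\,dz/(\pi i)$. Here $r_\pm$ are the left and right boundary values of $r$.

As in [GKL], $V$ is *one-cut regular* if $\Sigma$ is connected and there is a max–min contour $\Gamma_0$ on which the only zeros of $R$ are simple zeros at the endpoints of $\Sigma$. Trajectories meet only at zeros of $R$, so $\Sigma$ is then a single arc.

**Theorem** (Guionnet–Kozlowski–Little [GKL]). *Let $V$ be one-cut regular. There is a max–min contour $\Gamma_{\rm eq}$ that is a simple $C^\infty$ curve and coincides near infinity with the rays $\mathbb R_+\omega_\pm$. For large $N$ we have $Z_N\neq0$, and there are complex numbers $F_k$ such that, for every $K\ge0$,*

$$\log Z_N=\theta N\log N+\frac{3+\theta+\theta^{-1}}{12}\log N+\sum_{k=-2}^K\frac{F_k}{N^k}+O(N^{-K-1}).\tag{1}$$

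*The first two are*

$$F_{-2}=-\theta\,\mathcal I,\qquad F_{-1}=(\theta-1)\Big[\int\log\frac{d\mu}{dz}\,d\mu+\log\theta\Big]+\theta\log\frac{2\pi}e-\log\big((\theta-1)!\big).$$

Here $\mathcal I=2\int V\,d\mu-\iint\operatorname{Log}(z-w)\,d\mu(z)\,d\mu(w)$ is the complex energy. In it, $\operatorname{Log}(z-w)$ is the mean of the two boundary values of $z\mapsto\log(z-w)$, cut along the part of $\Gamma_{\rm eq}$ that precedes $w$. Branches are chosen continuously and (1) is read modulo $2\pi i$. Since $\theta$ is an integer, the choice of branches does not matter.

### 1.2 Previous work

For real one-cut potentials on $\mathbb R$, Borot and Guionnet [BG] proved the all-order expansion for every $\beta>0$, building on the loop-equation methods of [Jo, APS]. Real many-body interactions are treated in [BGK]. For positive Coulomb gases on curves, expansions up to $o(1)$ are proved in [CJ, CJV, JW].

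For complex potentials and general even $\beta$, the only proof I know is that of [GKL]. It uses loop equations for the *normalised* complex measure, so it must first bound $|Z_N|$ from below. The authors call this the central problem of their paper. Their proof has five parts:

1. a family of curves and analytic potentials joining $V$ to a quadratic;
2. concentration estimates and a large deviation principle for outlying particles;
3. loop equations for the modulus of the integrand, leading to a central limit theorem;
4. a Fredholm determinant formula for the expectation of the limiting phase, which gives the lower bound uniformly along the family;
5. a second system of loop equations, with a different operator, for the complex measure.

### 1.3 What is new

The contribution of this paper is the proof. We write $Z_N$ as an explicit factor times $\mathbb E[e^Q]$, where $\mathbb E$ refers to the Gaussian β-ensemble. Up to a truncation, let $m(s)=\mathbb E[e^{sQ}]$ and $M(s)=\mathbb E[e^{s\operatorname{Re}Q}]$. One integration by parts, iterated, gives

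$$m'(s)=\Big(\sum_{k=0}^Kc_k(s)N^{-k}\Big)m(s)+O(N^{-K-1})\,M(s).$$

The same formula for $\operatorname{Re}Q$ reads $M'=O(M)$, so $M$ is bounded. Hence $m(1)$ is an exponential plus $O(N^{-K-1})$.

We never divide by an oscillatory integral. This removes the family of curves and potentials, the central limit theorem, the Fredholm determinants and the second system of loop equations. Part 2 is replaced by one crude estimate, Lemma 3. The construction of $\Gamma_{\rm eq}$ is also shorter.

Several ingredients are borrowed, and are proved here in the form needed. The parametrisation of $\Sigma$ and the use of the set $\{\phi>0\}$ in Section 2 come from [GKL]. Changing variables to reach the Gaussian ensemble is the method of [Sh]. Switching on a two-body term gradually is a familiar device for positive measures [BGK, CJ]. Inversion by positivity and the Fredholm alternative appears in [BGK, GKL]. Smearing charges to obtain concentration follows [CHM].

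### 1.4 Tools and notation

No asymptotic result on β-ensembles is assumed. Besides the theorem of [KS], which is needed to state the hypothesis, we use Mehta's integral (Section 3) and two classical facts.

**(A)** [ST, Theorem I.1.3]. The equilibrium measure of a contour that ends along the rays $\mathbb R_+\omega_\pm$ has compact support and finite energy. Also, for a suitable constant, the function

$$\phi(z)=\operatorname{Re}V(z)-\int\log|z-w|\,d\mu(w)-\text{const}$$

vanishes on $\Sigma$ and is nonnegative on $\Gamma_0$. There is no exceptional set, because $\mu$ has bounded density and so $\phi$ is continuous.

**(B)** [La, Chapter I]. Let $\nu$ be a compactly supported real measure on $\mathbb C$ of total mass zero, with $|\nu|$ of finite energy. Then $2\pi E(\nu)$ is the Dirichlet integral of the logarithmic potential of $\nu$. By Cauchy–Schwarz, every compactly supported real Lipschitz function $f$ satisfies

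$$\Big(\int f\,d\nu\Big)^2\le\frac{E(\nu)}{2\pi}\int_{\mathbb C}|\nabla f|^2 .$$

In particular $E(\nu)>0$ unless $\nu=0$.

For a function $F$ of $n$ variables we write $\nu^n(F)=\int F\,d\nu^{\otimes n}$. Put $Df(x,y)=(f(x)-f(y))/(x-y)$, extended by $f'(x)$ on the diagonal. Let $\sigma$ be the semicircle law, with density $\rho(x)=\frac2\pi\sqrt{1-x^2}$ on $[-1,1]$. It satisfies

$$\text{p.v.}\int\frac{d\sigma(y)}{x-y}=2x\qquad(-1<x<1).\tag{2}$$

The analogue of $\phi$ for the potential $x^2$ is the even function

$$\phi_0(x)=\operatorname{Re}x^2-\int\log|x-y|\,d\sigma(y)-\text{const}=\operatorname{Re}\int_1^x2\sqrt{t^2-1}\,dt .$$

Throughout, $N$ is large. Constants $c,C>0$ may change from line to line. They do not depend on $N$, on the particle positions, or on the parameter $s\in[0,1]$.

## 2. The contour

**Lemma 1.** *There is an injective $C^\infty$ map $\gamma:\mathbb R\to\mathbb C$ with $\gamma'\ne0$, and with $\gamma(x)=|x|\omega_\pm$ for large $\pm x$, that has the following properties. Let $L=\log D\gamma$ be a continuous branch on $\mathbb R^2$.*

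*(a) $\gamma$ maps $\sigma$ to $\mu$.*

*(b) For some constant $v$ and some $\varepsilon>0$, the function*

$$u(x)=V(\gamma(x))-x^2-\int L(x,y)\,d\sigma(y)-v$$

*vanishes on $J=[-1-\varepsilon,1+\varepsilon]$.*

*(c) $\phi(\gamma(x))>0$ for $|x|>1$, and $\Gamma_{\rm eq}=\gamma(\mathbb R)$ is a max–min contour.*

**Proof.** *Step 1: near the support.* Let $\zeta_\pm$ be the endpoints of $\Sigma$, in either order for now. Let $\Theta(z)$ be the $\mu$-mass of the subarc from $\zeta_-$ to $z$, and let $\Psi(x)=\sigma([-1,x])$. Then $\gamma=\Theta^{-1}\circ\Psi:[-1,1]\to\Sigma$ satisfies (a).

Near interior points, $\Theta$ and $\Psi$ extend to conformal maps, because $R\neq0$ and $\rho\ne0$ there. Near the simple zero $\zeta_-$ we have $\Theta^2=(z-\zeta_-)^3h(z)$ with $h$ holomorphic and nonzero. So $\Theta^{2/3}$ extends conformally near $\zeta_-$, as does $\Psi^{2/3}$ near $-1$. At the other end, use $1-\Theta$ and $1-\Psi$. Thus $\gamma$ extends to a conformal map on a convex complex neighbourhood $\Omega$ of $[-1,1]$, and $u$ is holomorphic on $\Omega$.

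The Plemelj formulas give $r_+-r_-=2\pi i\,d\mu/dz=2r_+$. Hence $r_++r_-=0$, that is, $V'(z)=\text{p.v.}\int d\mu(w)/(z-w)$ inside $\Sigma$. Together with (2), this gives on $(-1,1)$

$$u'(x)=\gamma'(x)\Big[V'(\gamma(x))-\text{p.v.}\!\int\frac{d\sigma(y)}{\gamma(x)-\gamma(y)}\Big]-\Big[2x-\text{p.v.}\!\int\frac{d\sigma(y)}{x-y}\Big]=0 .$$

So $u=0$ on $\Omega$ for a suitable $v$. Taking real parts shows that $\phi\circ\gamma-\phi_0$ is constant on $\Omega$. Both terms vanish on $[-1,1]$, so

$$\phi\circ\gamma=\phi_0\quad\text{on }\Omega.\tag{3}$$

*Step 2: each endpoint is joined to its own sector.* Let $\Lambda=\{\phi>0\}$, $\Sigma^\circ=\Sigma\setminus\{\zeta_\pm\}$ and $\Gamma'=\Gamma_0\setminus\Sigma^\circ$. By (3), $\phi<0$ on both sides of $\Sigma^\circ$. Hence $\Gamma'$ is closed in $\Gamma_0$.

Every $z\in\Gamma'$ has an open neighbourhood $\mathcal N$ such that $\mathcal N\cap\Lambda$ is connected and $\mathcal N\cap\Gamma'\subset\overline\Lambda$. There are three cases.

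- If $\phi(z)>0$, this is clear.
- If $\phi(z)=0$ and $z\notin\Sigma$, it holds because $|\nabla\phi(z)|^2=|R(z)|\neq0$.
- If $z=\zeta_\pm$, then by (3) there is a local coordinate $t$ in which $\phi=\operatorname{Re}t^{3/2}$ and $\Sigma^\circ=\{t<0\}$. Locally $\{\phi\ge0\}$ is the union of $\Sigma^\circ$ and the closed sector $|\arg t|\le\pi/3$.

So each $z\in\Gamma'$ lies in the closure of exactly one component $\Lambda(z)$ of $\Lambda$, and $\Lambda(z)$ is locally constant on $\Gamma'$. The set of $z\in\Gamma'$ with $\Lambda(z)\notin\{\Lambda(\zeta_-),\Lambda(\zeta_+)\}$ is closed in $\Gamma'$ and open in $\Gamma_0\setminus\Sigma$. It is therefore closed and open in the connected set $\Gamma_0$, and so it is empty.

Since $\phi(z)=\operatorname{Re}z^\kappa/\kappa+O(|z|^{\kappa-1})$, one component $\Lambda_\pm$ of $\Lambda$ contains the far part of every narrower subsector of $S_\pm$. The contour $\Gamma_0$ meets both $\Lambda_-$ and $\Lambda_+$, so each of them is $\Lambda(\zeta_-)$ or $\Lambda(\zeta_+)$.

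By (B), every compactly supported probability measure $\nu$ of finite energy satisfies

$$I(\nu)-I(\mu)=E(\nu-\mu)+2\nu(\phi)\ \ge\ 2\nu(\phi).\tag{4}$$

If $\Lambda_-=\Lambda_+$, this component contains a polygonal contour that ends along the two rays. On it $\min\phi>0$, so (4) contradicts the maximality of $\Gamma_0$. Hence $\Lambda_-\neq\Lambda_+$, and we label the endpoints so that $\Lambda(\zeta_\pm)=\Lambda_\pm$.

*Step 3: completing the curve.* By (3), the arc $\gamma((1,1+\eta])$ lies in $\Lambda_+$ for small $\eta>0$. Choose a simple polygonal path in $\Lambda_+$, transversal to this arc, that starts at $\gamma(1+\eta)$ and ends along $\mathbb R_+\omega_+$. Follow the arc from $\zeta_+$ to the point where the path leaves it for the last time, and then follow the path. Round off the finitely many corners inside $\Lambda_+$. Do the same in $\Lambda_-$.

Since $\Lambda_-$, $\Sigma$ and $\Lambda_+$ are disjoint, we obtain a smooth simple curve. It contains $\gamma(J)$ for small $\varepsilon$, and we redefine $\gamma$ outside $J$ so as to parametrise it. We have $\phi>0$ on this curve outside $\Sigma$. By (4) its equilibrium measure is $\mu$, so it is a max–min contour. ∎

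The two rays are distinct, so $\gamma$ is bi-Lipschitz. Also $\gamma''$ is bounded. Hence $L$ is smooth and symmetric, and $\operatorname{Re}L$ and $\nabla L$ are bounded. For $s\in[0,1]$ put $\phi_s=(1-s)\phi_0+s\,\phi\circ\gamma$ on $\mathbb R$. Then

$$\phi_s\ge0,\qquad\phi_s=0\ \text{ on }[-1,1],\qquad\phi_s(x)\ge c(1+x^2)\ \text{ for }x\notin J.\tag{5}$$

## 3. Reduction to the Gaussian ensemble

Let $\mathbb E$ denote expectation for the probability density

$$\frac1{Z_N^G}\prod_{i<j}(x_i-x_j)^\beta\prod_ie^{-N\beta x_i^2}\qquad\text{on }\mathbb R^N .$$

Put $\ell(x)=L(x,x)=\log\gamma'(x)$ and

$$\xi=\sum_{i=1}^N\delta_{x_i}-N\sigma,\qquad Q=\theta\,\xi^2(L)+(1-\theta)\,\xi(\ell)-N\beta\sum_iu(x_i).$$

Take $\Gamma=\Gamma_{\rm eq}$ and substitute $z_i=\gamma(x_i)$. The integrand of $Z_N$ becomes the Gaussian integrand times the exponential of

$$\theta\sum_{i,j}L(x_i,x_j)+(1-\theta)\sum_i\ell(x_i)-N\beta\sum_i\Big(\int L(x_i,y)\,d\sigma(y)+v+u(x_i)\Big).$$

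Completing the square gives the exact identity

$$Z_N=Z_N^G\,\exp\Big(-\theta N^2\big(\sigma^2(L)+2v\big)+(1-\theta)N\sigma(\ell)\Big)\;\mathbb E[e^Q].\tag{6}$$

**Proposition 2.** *There are complex numbers $q_0,q_1,\dots$ such that, for every $K\ge0$,*

$$\mathbb E[e^Q]=\exp\Big(\sum_{k=0}^Kq_kN^{-k}\Big)+O(N^{-K-1}).$$

**Proof of the Theorem from Proposition 2.** Mehta's integral [Me, Chapter 17] states that

$$Z_N^G=(2\pi)^{N/2}(4\theta N)^{-\theta N^2/2+(\theta-1)N/2}\prod_{j=1}^N\frac{(j\theta)!}{\theta!}.$$

Sum Stirling's series

$$\log\big((j\theta)!\big)\sim(j\theta+\tfrac12)\log(j\theta)-j\theta+\tfrac12\log2\pi+\frac1{12j\theta}+\cdots$$

over $j\le N$ by the Euler–Maclaurin formula. Up to an asymptotic power series in $1/N$, the sum is

$$\frac\theta2N^2\Big(\log(\theta N)-\frac32\Big)+\frac{\theta+1}2N\big(\log(\theta N)-1\big)+\frac N2\log2\pi+\frac{3+\theta+\theta^{-1}}{12}\log N .$$

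So $\log Z_N^G$ has an expansion of the form (1), with

$$F^G_{-2}=-\theta\big(\tfrac34+\log2\big),\qquad F^G_{-1}=(\theta-1)\log(2\theta)-\tfrac{\theta+1}2+\log2\pi-\log\big((\theta-1)!\big).$$

By Proposition 2, $\mathbb E[e^Q]\to e^{q_0}\neq0$. Hence (6) gives $Z_N\ne0$ and the expansion (1), with

$$F_{-2}=F^G_{-2}-\theta\big(\sigma^2(L)+2v\big),\qquad F_{-1}=F_{-1}^G+(1-\theta)\sigma(\ell).$$

To identify these, recall that

$$\sigma(x^2)=\tfrac14,\qquad E(\sigma)=\tfrac14+\log2,\qquad\sigma(\log\rho)=\tfrac12-\log\pi .$$

The boundary values of $\log(\gamma(x)-\gamma(y))$ are $\log|x-y|+L(x,y)$ for $x>y$, and $\log|x-y|+L(x,y)\pm i\pi$ for $x<y$. Thus $\mathcal I=2\mu(V)+E(\sigma)-\sigma^2(L)$. Integrating $u=0$ against $\sigma$ gives $v=\mu(V)-\frac14-\sigma^2(L)$. Therefore $F_{-2}=-\theta\mathcal I$.

Finally $(d\mu/dz)\circ\gamma=\rho/\gamma'$, so $\int\log(d\mu/dz)\,d\mu=\frac12-\log\pi-\sigma(\ell)$. This gives the stated $F_{-1}$. ∎

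It remains to prove Proposition 2.

## 4. One a priori estimate

Let $\|\xi\|$ be the supremum of $|\xi(f)|$ over 1-Lipschitz functions $f:\mathbb R\to\mathbb R$. Define

$$\mathcal G=\{x\in J^N:\|\xi\|\le N^{2/3}\},\qquad M(s)=\mathbb E\big[e^{s\operatorname{Re}Q}\mathbf 1_{\mathcal G}\big].$$

**Lemma 3.** *For all $s\in[0,1]$, $\ \mathbb E\big[e^{s\operatorname{Re}Q}\mathbf 1_{\mathcal G^c}\big]\le e^{-cN}M(s)$.*

**Proof.** Put

$$\begin{aligned}U_s(x)&=\int\big(\log|x-y|+s\operatorname{Re}L(x,y)\big)\,d\sigma(y),\\ k_s(x,y)&=\log|x-y|+s\operatorname{Re}L(x,y)-U_s(x)-U_s(y)+\sigma(U_s),\\ p_s(x)&=|\gamma'(x)|^s\,e^{-\beta U_s(x)-N\beta\phi_s(x)}.\end{aligned}$$

The function $U_s$ is $C$-Lipschitz and equals $\log(1+|x|)+O(1)$. Since $\rho$ is bounded, for all $x\in\mathbb R$ and $\delta>0$ we have

$$\int\log\max\Big(1,\frac\delta{|x-y|}\Big)\,d\sigma(y)\le C\delta.\tag{7}$$

Now $(1-s)x^2+s\operatorname{Re}V(\gamma(x))=U_s(x)+\phi_s(x)+\text{const}$. So the Gaussian density times $e^{s\operatorname{Re}Q}$ is proportional to

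$$W_s=\exp\Big(\beta\sum_{i<j}k_s(x_i,x_j)\Big)\prod_ip_s(x_i).$$

Let $Y_n$ be the integral of this expression with $n$ variables in place of $N$, keeping the same $p_s$, and let $Y_0=1$. It suffices to show that $\int_{\mathcal G^c}W_s\le e^{-cN}Y_N$.

We have $p_s\ge c\rho$, and $\int k_s(x,y)\,d\sigma(y)=0$ for every $x$. Jensen's inequality in the last variable gives

$$Y_n\ge c\,Y_{n-1},\qquad\text{hence}\qquad Y_N\ge c^N.\tag{8}$$

*Case 1: $\|\xi\|>N^{2/3}$.* We claim that

$$\log W_s\le-cN^{4/3}-\theta N\sum_i\phi_s(x_i).\tag{9}$$

Both sides are affine in $s$, so it is enough to treat $s=0$ and $s=1$. We treat $s=1$. The argument for $s=0$ is the same, with $\gamma$ replaced by the identity.

Let $\eta_i$ be the uniform probability measure on the circle of radius $1/N$ about $z_i=\gamma(x_i)$. Put $\nu=\sum_i\eta_i-N\mu$ and $\Phi=\sum_i\phi_1(x_i)$. Write $[\alpha,\alpha']=\iint\log|z-w|\,d\alpha(z)\,d\alpha'(w)$. From $\int\log|z-w|\,d\eta_i(w)=\log\max(|z-z_i|,1/N)$ and (7),

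$$[\eta_i,\eta_j]\ge\log|z_i-z_j|,\qquad[\eta_i,\eta_i]=-\log N,\qquad[\eta_i,\mu]\le U_1(x_i)+C/N .$$

Also $[\mu,\mu]=\sigma(U_1)$. Expanding $E(\nu)=-[\nu,\nu]$ therefore gives

$$\log W_1\le-\theta E(\nu)-2\theta N\Phi+CN\log N.\tag{10}$$

Let $f$ be 1-Lipschitz. Since $\xi$ has mass zero, we may assume $f(0)=0$. Extend $f\circ\gamma^{-1}$ from $\gamma(J)$ to a $C$-Lipschitz function $\tilde f$ on $\mathbb C$ supported in a fixed disc. Then $|f-\tilde f\circ\gamma|\le C\phi_1$ by (5), and $|\xi(\tilde f\circ\gamma)-\nu(\tilde f)|\le C$. So (B) gives

$$\|\xi\|\le C\big(1+E(\nu)^{1/2}+\Phi\big).$$

Hence $E(\nu)+N\Phi\ge cN^{4/3}$, and (10) implies (9). By (5), (8) and (9), the integral of $W_s$ over Case 1 is at most $C^Ne^{-cN^{4/3}}Y_N$.

*Case 2: $\|\xi\|\le N^{2/3}$ and some particle, say $x_1$, lies outside $J$.* Testing $\xi$ against the distance to $[-1,1]$ gives $|x_1|\le1+N^{2/3}$. Let $\delta=N^{-1/6}$, and let $h(y)$ be $k_s(x_1,y)$ with the term $\log|x_1-y|$ replaced by $\log\max(|x_1-y|,\delta)$. Then $h$ is $(C/\delta)$-Lipschitz, $\sigma(h)\le C\delta$ by (7), and $h(x_1)\ge-C\log N$. So

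$$\sum_{j\ge2}k_s(x_1,x_j)\le\sum_{j\ge2}h(x_j)=N\sigma(h)+\xi(h)-h(x_1)\le CN^{5/6}.$$

By symmetry, (5) and (8), the integral of $W_s$ over Case 2 is at most

$$Ne^{CN^{5/6}}\,Y_{N-1}\int_{\mathbb R\setminus J}p_s\ \le\ e^{-cN}Y_N.\qquad∎$$

## 5. The loop equation

For smooth $f:\mathbb R\to\mathbb C$ define

$$\Xi_sf(x)=2xf(x)-\int Df(x,y)\,d\sigma(y)-s\int\partial_yL(x,y)f(y)\,d\sigma(y).$$

**Lemma 4.** *For every smooth $g$ and every $s\in[0,1]$ there is a smooth $f$ such that $\Xi_sf-g$ is constant in $x$. If $g$ is jointly smooth in $x$, $s$ and further parameters, then $f$ can be chosen so too. The same holds with $\operatorname{Re}L$ in place of $L$.*

**Proof.** Put

$$Hg(x)=\frac1{2\pi}\int_{-1}^1Dg(x,y)\frac{dy}{\sqrt{1-y^2}} .$$

Then $\Xi_0Hg-g$ is constant. For the Chebyshev polynomials $T_k$, $k\geq1$, this follows from the classical identities $HT_k=T_k'/(2k)$ and $\Xi_0T_k'=2kT_k$. For general $g$ it follows by polynomial approximation in $C^2$ on compact intervals.

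It therefore suffices to solve $f-sAf=Hg$, where

$$Af(x)=\int H[\partial_yL(\cdot,y)](x)\,f(y)\,d\sigma(y).$$

The kernel of $A$ is smooth on $\mathbb R^2$, so $A$ is compact on $C[-1,1]$. Suppose $1-sA$ is injective there for all $s\in[0,1]$. By the Fredholm alternative it has a bounded inverse, which is smooth in $s$. Then

$$f=Hg+sA(1-sA)^{-1}\big(Hg|_{[-1,1]}\big)$$

is a solution on all of $\mathbb R$ with the required smoothness.

To prove injectivity, let $f=sAf$. Then $f$ is smooth and $\Xi_sf$ is constant. The measure $d\nu=(f\rho)'dx$ on $(-1,1)$ has mass zero and density $O((1-x^2)^{-1/2})$. By (2) and an integration by parts,

$$\Xi_sf(x)=\int\big(\log|x-y|+sL(x,y)\big)\,d\nu(y)\qquad(-1<x<1).$$

Write $\nu=\nu_1+i\nu_2$ with $\nu_1,\nu_2$ real, and integrate against $\bar\nu$. The left side gives $0$. On the right, the cross terms cancel because the kernel is symmetric. Taking real parts,

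$$\sum_{j=1,2}\big[(1-s)E(\nu_j)+sE(\gamma_*\nu_j)\big]=0 .$$

By (B), $\nu=0$, so $f=0$ on $[-1,1]$. The proof for $\operatorname{Re}L$ is identical. ∎

A *polynomial of degree at most $n$* will mean a finite sum of terms $\xi^j(F)$ with $0\le j\le n$, where each $F$ is a smooth function of $(s,y_1,\dots,y_j)$ that does not depend on $N$. Terms with $j=0$ are smooth functions of $s$. Such a polynomial $P$ satisfies

$$|P|\le C_PN^{2n/3}\quad\text{on }\mathcal G.\tag{11}$$

Indeed, on $\mathcal G$ the function $X(y)=\xi((-\infty,y])$ vanishes outside $J$ and $\int|X|=\|\xi\|$, while $\xi^j(F)=(-1)^j\int(\partial_1\cdots\partial_jF)\prod_kX(y_k)\,dy_k$.

Define the unnormalised expectation

$$\langle P\rangle_s=\mathbb E\big[Pe^{sQ}\mathbf 1_{\mathcal G}\big].$$

**Lemma 5.** *For every polynomial $P$ there are smooth functions $c_0,c_1,\dots$ on $[0,1]$ such that, for every $K\ge0$ and uniformly in $s$,*

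$$\langle P\rangle_s=\langle1\rangle_s\sum_{k=0}^Kc_k(s)N^{-k}+O(N^{-K-1})\,M(s).$$

*The same holds, with other $c_k$, if $Q$ is replaced by $\operatorname{Re}Q$ in the definition of $\langle\cdot\rangle_s$.*

**Proof.** Write $P\approx\tilde P$ if $\langle P-\tilde P\rangle_s=O(e^{-cN})M(s)$ uniformly in $s$. We first show that if $P$ has degree at most $n$, with $n\ge1$, then there are polynomials $P^\pm$ with

$$P\approx P^-+\frac1NP^+,\qquad\deg P^-\le n-1,\qquad\deg P^+\le n+1.\tag{12}$$

We may take $P=\xi^n(F)$. Lemma 4, applied in the first variable, gives a smooth $G$ such that $\Xi_sG-F$ does not depend on that variable. Multiply $G$ by a smooth compactly supported function equal to $1$ near $J^n$. This does not change $\Xi_sG$ on $J^n$. Put

$$f(x)=\xi^{n-1}\big(G(x,\cdot)\big).$$

Since $\xi$ has mass zero, $\xi(\Xi_sf)=P$ on $\mathcal G$.

Multiply the Gaussian density by $f(x_i)e^{sQ}$, differentiate in $x_i$, integrate, and sum over $i$. This gives $\mathbb E[Be^{sQ}]=0$, where

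$$B=\sum_i(f'+g)(x_i)+\theta\sum_{i\ne j}Df(x_i,x_j)-2N\beta\sum_ix_if(x_i)+s\sum_if(x_i)\,\partial_iQ .$$

The function $g$ accounts for the dependence of $f$ on the particles through $\xi$. It is zero if $n=1$, and otherwise

$$g(x)=\sum_{k=2}^n\xi^{n-2}\big(\partial_kG\big|_{y_1=y_k=x}\big).$$

We also have

$$\partial_iQ=\beta\,\xi\big(\partial_1L(x_i,\cdot)\big)+(1-\theta)\ell'(x_i)-N\beta u'(x_i).$$

Since $G$ has compact support and $\nabla L$ is bounded, $|B|\le CN^{n+1}$ on all of $\mathbb R^N$. So Lemma 3 gives $B\approx0$.

On $\mathcal G$ we have $u'(x_i)=0$. Add and subtract the diagonal terms $Df(x_i,x_i)=f'(x_i)$, and substitute $\sum_i\delta_{x_i}=N\sigma+\xi$. The coefficient of $N^2$ is $\theta\sigma^2(Df)-2\beta\sigma(xf)$, which vanishes by (2). With $h=g+(1-\theta)(f'+sf\ell')$, what remains is

$$B=-N\beta\,\xi(\Xi_sf)+N\sigma(h)+\Big[\xi(h)+\theta\,\xi^2(Df)+s\beta\,\xi^2\big(f(x)\partial_xL(x,y)\big)\Big].$$

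The first term is $-N\beta P$. The polynomial $\sigma(h)$ has degree at most $n-1$, and the bracket has degree at most $n+1$. Dividing by $N\beta$ proves (12).

Apply (12) to $P$, then to $P^-$, and so on, until degree $0$ is reached. This gives $P\approx c_0(s)+P_1/N$ with $\deg P_1\le n+1$. Repeat the procedure with $P_1$, and continue. For every $j$ we obtain

$$P\approx\sum_{k<j}c_k(s)N^{-k}+N^{-j}P_j,\qquad\deg P_j\le n+j .$$

By (11), $|N^{-j}P_j|\le CN^{(2n-j)/3}$ on $\mathcal G$. Take $j=2n+3K+3$. Then this remainder and all terms with $k>K$ are $O(N^{-K-1})$ on $\mathcal G$. Since $|e^{sQ}|=e^{s\operatorname{Re}Q}$, they contribute $O(N^{-K-1})M(s)$ to $\langle P\rangle_s$.

Replacing $Q$ by $\operatorname{Re}Q$ replaces $L,\ell,u$ by their real parts and leaves $M$ unchanged. Lemmas 3 and 4 cover this case, so the same proof applies. ∎

## 6. Proof of Proposition 2

The set $\mathcal G$ does not depend on $s$. On it, $Q$ and $\operatorname{Re}Q$ are polynomials of degree at most $2$, because $u=0$ on $J$.

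First apply the real version of Lemma 5 with $P=\operatorname{Re}Q$ and $K=0$. In that version $\langle1\rangle_s=M(s)$ and $\langle P\rangle_s=M'(s)$, so $|M'|\le CM$. Since $M(0)\le1$, it follows that

$$M(s)\le C\qquad(0\le s\le1).$$

Now apply the complex version with $P=Q$. The function $m(s)=\langle1\rangle_s$ has derivative $\langle Q\rangle_s$, so

$$m'(s)=a_N(s)\,m(s)+O(N^{-K-1}),\qquad a_N(s)=\sum_{k=0}^Kc_k(s)N^{-k}.$$

The function $a_N$ is bounded uniformly in $N$ and $s$. Hence $m(s)\exp(-\int_0^sa_N)$ has derivative $O(N^{-K-1})$, and

$$m(1)=m(0)\exp\Big(\int_0^1a_N(s)\,ds\Big)+O(N^{-K-1}).$$

By Lemma 3 and the bound on $M$, we have $m(0)=1+O(e^{-cN})$ and $m(1)=\mathbb E[e^Q]+O(e^{-cN})$. This proves Proposition 2 with $q_k=\int_0^1c_k(s)\,ds$, and with it the Theorem. ∎

**Remark.** The lower bound on $|Z_N|$ is now a consequence of the proof. On $\Gamma_{\rm eq}$, the ratio of $|Z_N|$ to the integral of the modulus of its integrand is $|\mathbb E[e^Q]|/\mathbb E[e^{\operatorname{Re}Q}]$. The numerator tends to $|e^{q_0}|>0$, and the denominator is bounded.
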